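\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Efficient Simulation and Conditional Limit Theorems for Heavy-tailed Exits from Arbitrary Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruin of a random walk is one instance of the event that an i.i.d.\ sequence falls outside a convex set. We prove the principle of the single big jump for events of this kind, uniformly over the set and over the dimension, which may be infinite. For balanced regularly varying tails of index below two, the only hypothesis is that the event is rare: every convex set of probability $1-u$ agrees with a box up to probability $o(u)$. This fails for every index at or above two. For lighter tails, including lognormal and Weibull tails, the conclusion holds under one explicit condition, which is sharp in the Weibull case. We obtain exact asymptotics, an approximation of the conditional law in total variation, and a single family of mixture changes of measure with vanishing relative error. In finite dimension the parameters of the mixture can be learned from a logarithmic number of ordinary samples. As an application we find the ruin asymptotics for linear processes with short or long memory, with no regularity assumption on the coefficients. The proofs rest on a Lyapunov function built from the distances to the boundary along the coordinate axes.
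\end{abstract}

\section{Introduction}

In light-tailed large deviations one geometric fact covers a large class of problems. A convex target set has a dominating point, and the exponential change of measure attached to that point gives both the decay rate and a logarithmically efficient estimator \cite{SB}. For heavy tails there is a guiding principle, that one large input is responsible for the rare event, but it has been established model by model. The purpose of this paper is to prove it, and to turn it into an algorithm, for the class of events whose \emph{complement} is convex.

Let $X=(X_k)$ be a sequence of $n\le\infty$ i.i.d.\ real random variables. We study
\begin{equation}\label{K}
K=\Big\{x:\sum_k a_{tk}x_k\le c_t\text{ for all }t\ge1\Big\},\qquad A=\{X\notin K\},\qquad u=P(A).
\end{equation}
If $n=\infty$, each series is assumed to converge almost surely at $X$, and convergence is part of the definition of $K$. Every closed convex subset of $\mathbb R^n$ has the form (\ref{K}). The choice $a_{tk}=I(k\le t)$, $c_t=b$ gives ruin of a random walk. Other choices give ruin with linearly dependent increments, curved boundaries or several lines of business. They also give large values of a longest path, of a maximum weight matching, or of any norm of a random matrix.

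For the random walk, Blanchet and Glynn \cite{BG} constructed a strongly efficient estimator of $u$, that is, an unbiased estimator with bounded relative variance. Blanchet and Liu \cite{BL}, whose paper is our starting point, showed that finite mixtures are enough for regularly varying, lognormal and Weibull tails. They also showed that such mixtures approximate the conditional law given ruin in total variation, and used this to refine the limit theorem of \cite{AK}. Their stated aim was a set of heavy-tailed tools that serve analysis and simulation together. Later work treats multivariate regularly varying walks \cite{BL14}, state-independent samplers \cite{MJB}, and a fixed set of scaled paths that may need several jumps \cite{CBRZ}.

The asymptotic theory has developed in the same way. There are theorems for sums \cite{DDS}, nonlinear boundaries \cite{FPZ}, multivariate walks \cite{HLMS}, monotone separable networks \cite{BF}, stable processes \cite{MS2} and linear processes \cite{MS,HS,BM}. The general results we know are of two kinds. One kind fixes a seminorm or a subadditive functional and sends the level to infinity \cite{dA,RS}. The other consists of inequalities of Fuk--Nagaev type \cite{EL}, which are uniform but give upper bounds in terms of the worst-case effect of each input. We know of no earlier exact result that is uniform over convex sets.

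Our contributions are the following.
\begin{enumerate}
\item We attach to each coordinate an upper and a lower threshold, defined by the behavior of the other coordinates under their \emph{original} law. We prove that $A$ is asymptotically the event that some coordinate crosses a threshold (Theorem \ref{TBox}).
\begin{enumerate}
\item For regularly varying tails of index $\alpha<2$ this holds whenever $u\to0$, whatever $K$ and $n$ are (Theorem \ref{TCrit}).
\item For lighter tails it holds under condition (\ref{C}) below. For Weibull tails this extends to all convex sets the full range in which the principle is valid for a sum.
\end{enumerate}
\item We give one mixture family whose relative variance tends to zero in all these cases (Theorem \ref{TSim}). It needs no asymptotic analysis of the particular model.
\item We identify the conditional law given $A$ in total variation, so that limit theorems for the unconditioned system become conditional ones (Theorem \ref{TTV}).
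\item We find the ruin asymptotics for regularly varying linear processes under a summability condition that allows long memory and arbitrary signs (Theorem \ref{TLin}).
\end{enumerate}

The main difficulty is the following. At a typical point of $K$, any one prescribed coordinate can be moved almost to its threshold without leaving $K$. In high dimension, however, a typical point may have some coordinates for which this fails badly. So neither concentration for Lipschitz functions nor Talagrand's inequality \cite{Tal} applies directly. We measure the failure by a Lyapunov function and show that its truncated mean is either very small or bounded away from zero. A continuous deformation of $K$ excludes the second alternative.

Several ingredients are borrowed. The derivation of exponential bounds from a Poincar\'e inequality goes back to \cite{GM}, and our Lyapunov function resembles the barrier functions of interior point methods \cite{NN}. The sampler combines the mixture idea of \cite{DLW,BL} with a tilt akin to hazard rate twisting \cite{JS}, and it singles out the largest jump as in \cite{AKr}.

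Section \ref{SMain} states the assumptions, the mixture family and the results. Section \ref{SPre} collects preliminaries, and Section \ref{SLyap} contains the Lyapunov argument. The variance is analyzed in Section \ref{SVar} and the conditional law in Section \ref{STV}. Section \ref{SEx} treats implementation and examples. Two technical proofs are in the appendix.

\section{Main Results}\label{SMain}

The law of $X_1$ is fixed. All limits are taken along an arbitrary sequence of sets $K$ with $0<u<1$, and the dimension may change along the sequence. We discard every coordinate whose coefficients all vanish. The right tail of $X_1$ is called \emph{active} if a positive coefficient $a_{tk}$ occurs, and the left tail if a negative one occurs.

\medskip
\noindent\textbf{Assumption A:} There is $\beta\in(0,1)$ such that each active tail satisfies
\[
P(\pm X_1>x)\sim\exp(-\Lambda_\pm(x^\beta)),\qquad x\to\infty,
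\]
with $\Lambda_\pm$ finite, increasing and concave.

\begin{remark}
Assumption A holds for lognormal tails and for Weibull tails with shape below one. It holds for every regularly varying tail of index $\alpha>0$. Indeed, by \cite[Theorem 1.8.2]{BGT} such a tail is asymptotic to $e^{-f(x)}$ with $xf'(x)\to\alpha$ and $x^2f''(x)\to-\alpha$, and then $f(y^{1/\beta})$ is eventually concave. We assume neither centering nor a finite mean.
\end{remark}

Write $x^{k\to s}$ for $x$ with its $k$-th coordinate replaced by $s$, and put $P_k(s)=P(X^{k\to s}\in K)$.

\begin{definition}\label{DThr}
If $a_{tk}\le0$ for all $t$, set $r_k^+=\infty$. Otherwise an \emph{upper threshold} is any $r_k^+\in(0,\infty)$ with
\[
P_k(r_k^+)\ge1/4\qquad\text{and}\qquad P_k(s)\le3/4\ \text{ for all }s>r_k^+ .
\]
A \emph{lower threshold} $r_k^-$ is defined in the same way from $-a_{tk}$ and $P_k(-s)$.
\end{definition}

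Thresholds exist once $u$ is small (Lemma \ref{LExist}), and any choice of them may be used. They involve no rare event. With $\rho_k=\min(r_k^+,r_k^-)<\infty$, define
\begin{gather*}
Z_k=\frac{X_k^+}{r_k^+}+\frac{X_k^-}{r_k^-},\qquad B=\{Z_k>1\text{ for some }k\},\\
h=\sum_kP(Z_k>1),\qquad L=\log(1/h),\qquad V=\sum_kE\min(1,X_k^2/\rho_k^2).
\end{gather*}
Thus $B$ is the event that $X$ leaves the box $\prod_k[-r_k^-,r_k^+]$. Note that $h\le V$. Our condition on the sets $K$ is
\begin{equation}\label{C}
V\to0\qquad\text{and}\qquad VL^2\to0 .
\end{equation}

\subsection{The mixture family}

Put
\[
\zeta=(V/L^2)^{1/4},\qquad\theta=2^\beta-1\in(0,1),\qquad M=L/\sqrt\theta .
\]
Under (\ref{C}) we have $V/\zeta^2\to0$ and $\zeta L\to0$. Let $z_k=\min(Z_k,1)I(Z_k>\zeta)$, and for $z\in[0,1]$ let
\[
g(z)=e^{-M(1-z^\beta)}I(z>0),\qquad\omega(z)=e^{\theta Mz^\beta}.
\]
For $\lambda\in(0,1)$ define a probability measure $Q$ by
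\begin{equation}\label{Q}
\frac{dQ}{dP}=(1-\lambda)\frac{I(B)}{P(B)}+\lambda\frac{W}{EW},\qquad
W=e^{-M}+\sum_kg(z_k)\prod_{j\ne k}\omega(z_j).
\end{equation}
This is a mixture of product measures. The first part forces one coordinate across its threshold. The second part covers the outcomes in which the largest jump falls short and the other coordinates make up the difference, called rogue paths in \cite{BL}. Since $W>0$, the estimator $\hat u=I(A)\,dP/dQ$ is unbiased under $Q$.

\subsection{Summary of the results}

The first result is the principle of the single big jump. It is proved in Section \ref{SVar}.

\begin{theorem}\label{TBox}
Under Assumption A and (\ref{C}), $P(A\triangle B)=o(h)$. In particular,
\[
u\sim\sum_k\big[P(X_1>r_k^+)+P(X_1<-r_k^-)\big].
\]
\end{theorem}

Condition (\ref{C}) can often be checked with no knowledge of $K$. The next result is proved in Section \ref{SPre}.

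\begin{theorem}\label{TCrit}
Suppose that $u\to0$. Then Assumption A and (\ref{C}) hold in each of the following cases.
\begin{itemize}
\item[(a)] $P(|X_1|>x)$ is regularly varying with index $\alpha\in(0,2)$, and each active tail is asymptotic to a positive multiple of it. There is no restriction on $K$ or $n$.
\item[(b)] $EX_1^2<\infty$, each active tail is asymptotic to a positive multiple of $x^{-\alpha}$ with $\alpha>2$, and $u\log^\alpha(1/u)=o(n^{1-\alpha/2})$.
\item[(c)] $EX_1^2<\infty$, each active tail is asymptotic to a positive multiple of $e^{-x^\beta}$ with $0<\beta<1$, and $n=o\big((\log(1/u))^{2/\beta-2}\big)$.
\end{itemize}
\end{theorem}

\begin{remark}
Since the sequence of sets is arbitrary, case (a) with two comparable tails says the following. For each $\varepsilon>0$ there is $u_0>0$, depending only on $\varepsilon$ and the law of $X_1$, such that every closed convex set of probability $1-u\ge1-u_0$, in any dimension, differs from a box by probability at most $\varepsilon u$. Section \ref{SSharp} shows that this is false for $\alpha\ge2$, and that $VL^2\to0$ cannot be weakened to $VL^2=O(1)$.
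\end{remark}

The next two theorems concern simulation and the conditional law. They are proved in Sections \ref{SVar} and \ref{STV}.

\begin{theorem}\label{TSim}
Under Assumption A and (\ref{C}),
\[
\limsup\frac{E^Q\hat u^2}{u^2}\le\frac1{1-\lambda}.
\]
Hence the relative variance tends to zero if $\lambda\to0$ slowly enough.
\end{theorem}

Let $P^*$ be the law obtained by choosing an index $k^*$ with probabilities $P(Z_k>1)/h$, drawing $X_{k^*}$ conditionally on $Z_{k^*}>1$, and drawing all other coordinates independently from their original law. Let $\nu$ be the law of $(k^*,X_{k^*})$.

\begin{theorem}\label{TTV}
Under Assumption A and (\ref{C}), the total variation distance between $P(X\in\cdot\mid A)$ and $P^*$ tends to zero. Moreover, on $B$ let $k'$ be the first index with $Z_{k'}>1$, and let $\tilde X$ be $X$ with coordinate $k'$ replaced by an independent copy of $X_1$. Then the conditional law of $(\tilde X,(k',X_{k'}))$ given $A$ is at total variation distance $o(1)$ from $P(X\in\cdot)\otimes\nu$.
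\end{theorem}

Finally we return to ruin. The proof is in Section \ref{SEx}.

\begin{theorem}\label{TLin}
Let $(X_k:k\in\mathbb Z)$ be i.i.d.\ with mean zero. Suppose that $P(|X_1|>x)$ is regularly varying with index $\alpha>1$ and that each active tail is asymptotic to a positive multiple of it. Let $0<\sum_{j\in\mathbb Z}|\gamma_j|^\kappa<\infty$ for some $\kappa\in(1,\min(\alpha,2))$. Put $\xi_i=\sum_j\gamma_jX_{i-j}$ and $a_{tk}=\sum_{i=1}^t\gamma_{i-k}$. Then for every $\mu>0$, as $b\to\infty$,
\[
P\Big(\sup_{t\ge1}(\xi_1+\dots+\xi_t-\mu t)>b\Big)\sim\sum_{k\in\mathbb Z}P\Big(\sup_{t\ge1}(a_{tk}X_1-\mu t)>b\Big),
\]
and Theorems \ref{TBox}, \ref{TSim} and \ref{TTV} apply to this event.
\end{theorem}

The results of \cite{MS,HS} concern summable coefficients, and \cite{BM} treats long memory under regular variation of the coefficients. By Theorem \ref{TTV}, once the response to a single innovation is subtracted, the ruinous path obeys every functional limit theorem that the unconditioned path obeys. The limit may be Brownian, as in \cite{BL}, or fractional Brownian, or stable.

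\begin{remark}
Two parts of \cite{BL} are not covered here. For a finite variance walk on an infinite horizon, $V$ is of order $1/b$, so (\ref{C}) excludes Weibull shapes in $[1/2,1)$. Also, we bound the cost of a replication only for finite $n$. For $n=\infty$, Theorem \ref{TSim} is a statement about variance alone.
\end{remark}

\section{Preliminaries: Thresholds, heavy tails and variance bounds}\label{SPre}

The letters $c$ and $C$ denote positive constants that may change from line to line. Put
\[
H(s)=\sum_kP(Z_k>s),\qquad J=\{k:|X_k|>\zeta\rho_k\},\qquad S=\sum_kz_k,\qquad W_0=e^{-M(1-S)^+}.
\]
For $\zeta\le1$, Markov's inequality gives $E|J|\le V/\zeta^2$. Also, $z_k>0$ implies $k\in J$. The next two lemmas are proved in Appendix \ref{SApp}.

\begin{lemma}\label{LExist}
Under Assumption A, thresholds exist whenever $u$ is below a constant that depends only on the law of $X_1$. If $u\le1/8$, every choice of thresholds has $h\le64u$.
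\end{lemma}

\begin{lemma}\label{LTail}
Under Assumption A and (\ref{C}):
\begin{itemize}
\item[(i)] $H(s)\sim h$ whenever $|s-1|=o(1/L)$;
\item[(ii)] $\sum_kEg(z_k)=O(h)$;
\item[(iii)] $\sum_kE[\omega(z_k);k\in J]\to0$;
\item[(iv)] $W_0\le W$ and $EW=O(h)$.
\end{itemize}
\end{lemma}

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. Let $Y$ have finitely many independent coordinates, and let $Y^{(j)}$ be $Y$ with $Y_j$ replaced by an independent copy $Y_j'$. Then for square integrable $\phi$,
\begin{equation}\label{ES}
\Var\phi(Y)\le\frac12\sum_jE\big(\phi(Y)-\phi(Y^{(j)})\big)^2 .
\end{equation}
We also use the following fact. If $\phi\ge0$ and $P(\phi\le a)\ge q$, then $E\phi\le a+(\Var\phi/q)^{1/2}$ by Chebyshev's inequality, and so
\begin{equation}\label{Cheb}
E\phi^2\le2a^2+3q^{-1}\Var\phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{TCrit}]
Assumption A holds by the remark that follows it. Lemma \ref{LExist} gives $h\le64u\to0$. Each $\rho_k$ is a threshold on an active side, so $\inf_k\rho_k\to\infty$.

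In case (a), Karamata's theorem gives
\[
E\min(1,X_k^2/\rho_k^2)\le CP(|X_k|>\rho_k)\le CP(Z_k>1).
\]
Hence $V\le Ch$, and $VL^2\to0$. In cases (b) and (c) we have $V\le C\sum_k\rho_k^{-2}$. In case (b), H\"older's inequality gives $V\le Cn^{1-2/\alpha}h^{2/\alpha}$. So $VL^2\le C(n^{\alpha/2-1}hL^\alpha)^{2/\alpha}\to0$, because $h\log^\alpha(1/h)$ is increasing near zero. In case (c), $e^{-\rho_k^\beta}\le Ch$ for every $k$, so $VL^2\le CnL^{2-2/\beta}\to0$. In each case $L\to\infty$, so $V\to0$ as well.
\end{proof}

\section{A Lyapunov function for convex sets}\label{SLyap}

\subsection{Small coordinates}

The following proposition is the core of the paper. It makes no assumption on tails. Its hypothesis concerns one direction at a time, and asks only for a probability bounded below. We write $e_k$ for the coordinate vectors.

\begin{proposition}\label{PCore}
Let $q\in(0,1/2]$ and $\zeta>0$. Let $Y_k$ be independent with $|Y_k|\le\zeta$ and $\sum_kEY_k^2\le\zeta^2$. Let $K$ be as in (\ref{K}), the series converging almost surely at $Y$. Call $R\ge1$ a \emph{safe level} for the direction $\pm e_k$ if $P(Y^{k\to\pm R}\in K)\ge q$. Suppose that each direction $\pm e_k$ either has a safe level or satisfies $\pm a_{tk}\le0$ for all $t$. If $R$ is a safe level for the direction $v$, then
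\[
P(Y\notin K\text{ or }Y+sRv\notin K)\le C\exp\big(-cq(1-s)/\zeta\big),\qquad0\le s\le1,
\]
where $c$ and $C$ are absolute constants.
\end{proposition}

\begin{proof}
\emph{Step 0: reduction to finite dimension.} Keep the first $m$ constraints, cut each series after $n$ terms, and replace $c_t$ by $c_t+\varepsilon$. As $n\to\infty$, the $m$ remainders are all at most $\varepsilon$ in modulus with probability tending to one. So safe levels for $K$ are safe for the new set with $q/2$ in place of $q$, and the sign conditions persist. Apply the finite dimensional result and let $n\to\infty$. This bounds the probability that $Y$ or $Y+sRv$ violates one of the first $m$ constraints by more than $2\varepsilon$. Now let $\varepsilon\to0$ and $m\to\infty$.

We may therefore assume that $K$ is a closed convex subset of $\mathbb R^n$. It is nonempty because a safe level exists. Let $\eta=c_0q$, where the absolute constant $c_0\le1/8$ is chosen in Step 3, and let $p=\eta/\zeta$. We shall prove the bound $Ce^{-p(1-s)}$. It is trivial for $p<1$, so assume $p\ge1$. Then $\zeta\le\eta\le1/16$.

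\emph{Step 1: the Lyapunov function.} Fix $\tau>0$ and let $K_\tau$ be the set of points within Euclidean distance $\tau$ of $K$. For $y\in K_\tau$ and a direction $d\in\{\pm e_1,\dots,\pm e_n\}$, put
\[
T_d(y)=\sup\{x\ge0:y+xd\in K_\tau\},\qquad t_j(y)=\min(T_{e_j}(y),T_{-e_j}(y)).
\]
Each $T_d$ is either identically infinite, or finite, nonnegative and concave on $K_\tau$. Directions that satisfy the sign condition are of the first type.

Suppose that $y'$ differs from $y$ only in coordinate $j$, and that $\delta=|y_j'-y_j|/t_j(y)<1$. Then $y'\in K_\tau$ and
\begin{equation}\label{Har}
(1-\delta)T_d(y)\le T_d(y')\le(1+\delta)T_d(y)\qquad\text{for every }d .
\end{equation}
To see this, let $y^\pm=y\pm(y'-y)/\delta$, which lie in $K_\tau$. Then $y'=(1-\delta)y+\delta y^+$ and $y=(y'+\delta y^-)/(1+\delta)$, and (\ref{Har}) follows from concavity and nonnegativity. If $t_j(y)=\infty$, the same argument works with every $\delta>0$.

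Choose $\sigma_k>0$ with $\sigma_k^2\ge EY_k^2$ and $\sum_k\sigma_k^2\le2\zeta^2$, and let $w_k(x)=(\sigma_k^2+\eta x^2)/\zeta^2$. Define
\begin{gather*}
\psi_d(y)=w_k(y_k)^{1/2}\,(4T_d(y))^{-p}\quad(d=\pm e_k),\qquad\psi_*(y)=(sR/T_v(y))^p,\\
U=\psi_*^2+\sum_d\psi_d^2 .
\end{gather*}
Set $U(y)=\infty$ if $y\notin K_\tau$ or if some $T_d(y)$ vanishes. If $y$ or $y+sRv$ lies outside $K_\tau$, then $U(y)\ge1$. Since $K_\tau$ decreases to $K$, it is enough to prove that
\begin{equation}\label{Goal}
m(\tau):=E\min(1,U(Y))\le Ce^{-p(1-s)}\qquad\text{for all }\tau>0 .
\end{equation}

Let $\chi=(1-\sqrt U)^+$. For $i$ a direction or $i=*$, put $\phi_i=\chi\psi_i$, with $\phi_i=0$ where $U\ge1$. Put also $\phi_0=\min(1,(2\sqrt U-1)^+)$. Considering the cases $\sqrt U\le3/4$ and $\sqrt U>3/4$, we get
\begin{equation}\label{Size}
\tfrac1{16}\min(1,U)\le\sum_i\phi_i^2\le2,
\end{equation}
where the sum includes $i=0$ and $i=*$.

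\emph{Step 2: changing one coordinate.} For $y$ and $y'$ that differ only in coordinate $j$, let
\[
\Delta_j(y,y')=\sum_{i\ne\pm e_j}\big(\phi_i(y)-\phi_i(y')\big)^2 .
\]
We claim that
\begin{equation}\label{Energy}
\sum_jE\Delta_j(Y,Y^{(j)})\le C\eta\,m(\tau).
\end{equation}
The function $\Delta_j$ is symmetric, and it vanishes if $U\ge1$ at both points. At the cost of a factor two, we may therefore restrict to pairs with
\begin{equation}\label{Base}
U(y)<1\qquad\text{and}\qquad U(y)\le U(y').
\end{equation}
Write $t_j=t_j(y)>0$ and $\delta=|y'_j-y_j|/t_j$.

Suppose first that $p\delta\le1/2$. By (\ref{Har}), $|\psi_i(y')-\psi_i(y)|\le2p\delta\,\psi_i(y)$ for $i=*$ and for each direction $i\ne\pm e_j$. For $i=\pm e_j$ the weight changes too, and $w_j(y_j')^{1/2}\le w_j(y_j)^{1/2}+\sqrt\eta\,|y_j'|/\zeta$. With (\ref{Base}) and the triangle inequality this gives
\[
0\le\sqrt{U(y')}-\sqrt{U(y)}\le2p\delta\sqrt{U(y)}+C\sqrt\eta\,\zeta^{-1}|y_j'|(4t_j)^{-p}.
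\]
Both $\chi$ and $\phi_0$ are Lipschitz functions of $\sqrt U$, and $U(y)<1$. Hence
\begin{equation}\label{D1}
\Delta_j\le Cp^2\delta^2U(y)+C\eta\zeta^{-2}(y_j')^2(4t_j)^{-2p}\qquad\text{if }p\delta\le1/2 .
\end{equation}
If $p\delta>1/2$, then $\Delta_j\le Cp^2\delta^2$ by (\ref{Size}).

Now distinguish two cases. If $t_j>1/4$, then $\delta\le4|y_j'-y_j|$, so $p\delta\le8\eta\le1/2$ and (\ref{D1}) applies. If $t_j\le1/4$, then $\delta^2\le16(y_j'-y_j)^2(4t_j)^{-2p}$, because $p\ge1$. Recalling that $p=\eta/\zeta$, we obtain in both cases
\begin{equation}\label{D2}
\Delta_j\le C\eta^2\,\frac{y_j^2+(y_j')^2}{\zeta^2}\,U(y)+C\eta\,\frac{\eta y_j^2+(y_j')^2}{\zeta^2}\,(4t_j)^{-2p}.
\end{equation}

Take $y=Y$ and $y'=Y^{(j)}$. By (\ref{Base}), $U(Y)$ is at most $\min(1,U(Y))$, which is independent of $Y_j'$. It is also at most $\min(1,U(Y^{(j)}))$, which is independent of $Y_j$. So the first term of (\ref{D2}) contributes at most $C\eta^2\zeta^{-2}\sigma_j^2m(\tau)$, and these bounds sum to at most $C\eta^2m(\tau)$. In the second term, keep only the restriction $U(Y)<1$ and integrate over $Y_j'$. The result is at most
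\[
C\eta\,w_j(Y_j)(4t_j(Y))^{-2p}\le C\eta\big(\psi_{e_j}(Y)^2+\psi_{-e_j}(Y)^2\big).
\]
The sum over $j$ is at most $C\eta U(Y)$. This proves (\ref{Energy}).

\emph{Step 3: a closed inequality for $m(\tau)$.} Assume that $m(\tau)\le1/8$. We show that each $\phi_i$ is small with probability at least $q$.

Let $d=\pm e_k$ have a safe level $R'$. The event $\{Y^{k\to\pm R'}\in K\}$ is independent of $Y_k$ and has probability at least $q$. On it, either $Y\notin K_\tau$ and $\phi_d=0$, or $T_d(Y)\ge R'-\zeta\ge1/2$. In both cases $\phi_d^2\le w_k(Y_k)4^{-p}$. If $d$ satisfies the sign condition, then $\phi_d=0$ always. In the same way, with probability at least $q$,
\[
\phi_*^2\le\Big(\frac{sR}{R-\zeta}\Big)^{2p}\le s^{2p}(1-\zeta)^{-2p}\le Ce^{-p(1-s)} .
\]
Finally, $P(\phi_0>0)=P(U>1/4)\le4m(\tau)\le1/2$.

Apply (\ref{Cheb}) and (\ref{ES}) to $\phi_0$ and $\phi_*$. Apply them to $\phi_{\pm e_k}$ conditionally on $Y_k$, so that coordinate $k$ is not resampled for these two functions. Add the results, and use (\ref{Size}), (\ref{Energy}) and $\sum_kEw_k(Y_k)\le3$. We obtain
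\[
\frac{m(\tau)}{16}\le Ce^{-p(1-s)}+C4^{-p}+\frac{C\eta}{q}\,m(\tau).
\]
None of the constants depends on $c_0$. Choose $c_0$ so that $C\eta/q\le1/32$. We have shown that, for an absolute constant $C_1$,
\begin{equation}\label{Gap}
m(\tau)\le1/8\quad\Longrightarrow\quad m(\tau)\le C_1e^{-p(1-s)} .
\end{equation}

\emph{Step 4: continuity in $\tau$.} Fix $y$ and let $\tau_0$ be its distance to $K$. On $(\tau_0,\infty)$ each finite $T_d(y)$ is a positive concave function of $\tau$, hence continuous, and it is at least $\tau-\tau_0$. If $\tau_0>0$, then $y$ is a boundary point of $K_{\tau_0}$. So some $T_d(y)$ decreases to zero as $\tau\downarrow\tau_0$, and $U(y)\to\infty$, while $U(y)=\infty$ for $\tau\le\tau_0$. Thus $\min(1,U(y))$ is continuous in $\tau>0$ and tends to zero at infinity. By dominated convergence the same is true of $m(\tau)$.

If $C_1e^{-p(1-s)}\ge1/8$, then (\ref{Goal}) holds with $C=8C_1$. Otherwise (\ref{Gap}) says that the continuous function $m$ takes no value in the nonempty interval $(C_1e^{-p(1-s)},1/8]$. It lies below this interval for large $\tau$, and hence for all $\tau>0$. This proves (\ref{Goal}).
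\end{proof}

\subsection{Comparison with a weighted sum}

We now split $X$ into small and large coordinates. Let $\mathcal G$ be the $\sigma$-field generated by $J$ and $(X_k:k\in J)$. Put $Y_k=X_k$ for $k\notin J$. For $k\in J$, draw $Y_k$ independently from the law of $X_1$ given $|X_1|\le\zeta\rho_k$. Then $Y$ is independent of $\mathcal G$, and its law is that of $X$ given $J=\emptyset$. In particular, it has independent coordinates and the series in (\ref{K}) converge at $Y$.

Suppose that $8V\le\zeta^2\le1$. Then $P(X\ne Y)\le1/8$. It follows that $\sum_kEY_k^2/\rho_k^2\le\zeta^2$, and that $P(Y^{k\to\pm r_k^\pm}\in K)\ge1/8$ for each finite threshold. After coordinate $k$ is divided by $\rho_k$, Proposition \ref{PCore} applies with $q=1/8$. For each finite threshold it gives
\begin{equation}\label{Axis}
P(Y\notin K\text{ or }Y\pm sr_k^\pm e_k\notin K)\le Ce^{-c(1-s)/\zeta},\qquad0\le s\le1 .
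\end{equation}
An infinite threshold corresponds to a direction along which one cannot leave $K$.

\begin{proposition}\label{PComp}
If $8V\le\zeta^2\le1$, then, with absolute constants,
\[
P(A\mid\mathcal G)\le C^{1+|J|}\exp\big(-c(1-S)^+/\zeta\big).
\]
\end{proposition}

\begin{proof}
Put $s=S+2\zeta|J|$. If $s\ge1$, the bound is trivial for large $C$. Otherwise every $Z_k$ is below one, so $Z_k\le z_k+\zeta$. We have $X-Y=\sum_{k\in J}d_ke_k$, and since $|Y_k|\le\zeta\rho_k$,
\[
\sum_{k\in J}\Big(\frac{d_k^+}{r_k^+}+\frac{d_k^-}{r_k^-}\Big)\le\sum_{k\in J}(Z_k+\zeta)\le s .
\]
By convexity, $X\in K$ as soon as $K$ contains $Y$ and the points $Y\pm sr_k^\pm e_k$ for all finite thresholds with $k\in J$. Hence (\ref{Axis}) gives $P(A\mid\mathcal G)\le(1+2|J|)Ce^{-c(1-s)/\zeta}$, which implies the claim.
\end{proof}

Proposition \ref{PCore} also shows that $P_k$ falls from one to zero in a narrow window.

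\begin{lemma}\label{LSharp}
Assume (\ref{C}) and let $q\in(0,1/4)$. There is $D=D(q)$ such that eventually, for all $k$ with $r_k^+<\infty$:
\begin{itemize}
\item[(i)] with probability at least $1-q$, $X^{k\to s}\in K$ for all $s\in[0,(1-D\zeta)r_k^+]$;
\item[(ii)] $P_k(s)\le q$ for all $s\ge(1+D\zeta)r_k^+$.
\end{itemize}
The same holds for lower thresholds.
\end{lemma}

\begin{proof}
Write $r=r_k^+$, and note that $P(X\ne Y)\to0$. The points $Y^{k\to s}$ with $s$ as in (i) lie between $Y-\zeta\rho_ke_k$ and $Y+(1-(D-1)\zeta)re_k$. So (i) follows from (\ref{Axis}) for large $D$.

Suppose that (ii) fails at $s$. Then $s/\rho_k$ is a safe level in the rescaled problem, with parameter $q/2$. If $D\ge4$ and $D\zeta\le1$, then $(1+2\zeta)r/s\le1-D\zeta/4$. For large $D$, Proposition \ref{PCore} shows that $Y$ and $Y+(1+2\zeta)re_k$ both lie in $K$ with probability at least $7/8$. The point $Y^{k\to(1+\zeta)r}$ lies between them. Hence $P_k((1+\zeta)r)\ge7/8-o(1)$, contrary to Definition \ref{DThr}.
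\end{proof}

\section{Variance control and exact asymptotics}\label{SVar}

Assumption A and (\ref{C}) are in force in this section. One estimate controls both the probability of the rogue paths and their contribution to the variance.

\begin{proposition}\label{PRogue}
$E[W_0^{-1};A\setminus B]=o(h)$.
\end{proposition}

\begin{proof}
Since $\zeta M\to0$, Proposition \ref{PComp} and Lemma \ref{LTail}(iv) give, eventually,
\begin{equation}\label{Key}
W_0^{-1}P(A\mid\mathcal G)\le C^{1+|J|}e^{-c(1-S)^+/(2\zeta)}\,W .
\end{equation}
Choose $s_0$ with $s_0/\zeta\to\infty$ and $s_0L\to0$. The variables $J$, $S$ and $W_0$ are $\mathcal G$-measurable. We split the expectation into three parts.

\emph{The part $|J|\le1$, $S\le1-s_0$.} By (\ref{Key}) this is at most $C^2e^{-cs_0/(2\zeta)}EW=o(h)$.

\emph{The part $|J|\le1$, $S>1-s_0$.} Outside $B$, some $Z_k$ must lie in $(1-s_0,1]$. So this part is at most $e^{Ms_0}(H(1-s_0)-h)$, which is $o(h)$ by Lemma \ref{LTail}(i).

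\emph{The part $|J|\ge2$.} By (\ref{Key}) this is at most $E[C^{1+|J|}W;|J|\ge2]$. Put $b_j=CE[\omega(z_j);j\in J]$, so that $\sum_jb_j\to0$ by Lemma \ref{LTail}(iii). The $k$-th term of $W$ vanishes unless $k\in J$, and then another index must also be in $J$. By independence, the expectation is at most
\[
Ce^{-M}\prod_j(1+b_j)+C^2\Big(\sum_kEg(z_k)\Big)\Big(\prod_j(1+b_j)-1\Big).
\]
This is $o(h)$, by Lemma \ref{LTail}(ii) and because $e^{-M}=h^{1/\sqrt\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TBox}]
As $W_0\le1$, Proposition \ref{PRogue} gives $P(A\setminus B)=o(h)$. For fixed $q$, Lemma \ref{LSharp}(ii) and Lemma \ref{LTail}(i) give
\[
P(B\setminus A)\le\sum_kP(Z_k>1,\ X\in K)\le h-H(1+D\zeta)+qh=(q+o(1))h .
\]
Since $q$ is arbitrary, $P(A\triangle B)=o(h)$. Finally, $h-h^2\le P(B)\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TSim}]
Use the first term of (\ref{Q}) on $B$ and the second term outside $B$. Then
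\[
E^Q\hat u^2=E\Big[\frac{dP}{dQ};A\Big]\le\frac{P(B)^2}{1-\lambda}+\frac{EW}{\lambda}E[W_0^{-1};A\setminus B]\le\frac{h^2}{1-\lambda}+\frac{o(h^2)}{\lambda}.
\]
The term $o(h^2)$ does not depend on $\lambda$, and $u\sim h$.
\end{proof}

\section{Approximation in total variation and its limits}\label{STV}

\subsection{The conditional law}

\begin{proof}[Proof of Theorem \ref{TTV}]
Let $N=\sum_kI(Z_k>1)$. The law $P^*$ has density $N/h$ with respect to the law of $X$, and the conditional law has density $I(A)/u$. Now
\[
E|N-I(A)|\le h-P(B)+P(A\triangle B)=o(h),
\]
and $u\sim h$. This proves the first claim. In the construction of $P^*$ we have $k'=k^*$ with probability at least $1-h$. Resampling coordinate $k^*$ gives a sequence that has the law of $X$ and is independent of $(k^*,X_{k^*})$. This proves the second claim.
\end{proof}

\subsection{Sharpness of the conditions}\label{SSharp}

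\paragraph{The restriction $\alpha<2$.} Suppose that $P(|X_1|>x)$ is regularly varying with index $\alpha\ge2$. Then the partial sums are asymptotically normal, and the largest summand is negligible on the scale of the limit. Fix $\varepsilon<1/8$, and let $A_n=\{X_1+\dots+X_n>x_n\}$ with $P(A_n)\to\varepsilon$. Let $B_n$ be the event of leaving any given box in $\mathbb R^n$.

If $P(B_n)>2\varepsilon$, then $P(A_n\triangle B_n)\ge\varepsilon-o(1)$. Otherwise, replace each coordinate that is outside its interval by a draw conditioned to lie in it. The result has the law of $X$ given $B_n^c$, which has density at most two. The number of replaced coordinates is tight, and their old and new values are negligible on the normal scale. Hence $P(A_n\mid B_n^c)\to\varepsilon$, and $P(A_n\triangle B_n)\ge3\varepsilon/4-o(1)$. Letting $\varepsilon\to0$ slowly gives half-spaces with $u\to0$ that differ from every box by probability at least $u/2$.

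\paragraph{The condition $VL^2\to0$.} Let $P(X_1>x)=e^{-x^\beta}$ for $x\ge0$. Take
\[
K=\{x:x_1+\dots+x_n\le nEX_1+b\},\qquad b=n^{1/(2-2\beta)} .
\]
By the central limit theorem, $r_k^+=b$ is a threshold for large $n$, and $VL^2\to EX_1^2$. Given $X_k>b$, the variable $(X_k-b)/\sqrt n$ has an exponential limit. The sum of the other coordinates fluctuates on the same scale, so $P(X\in K\mid X_k>b)$ has a positive limit. Thus $P(B\setminus A)\ge ch-h^2$, and the conclusion of Theorem \ref{TBox} fails. This example lies exactly at the boundary of Theorem \ref{TCrit}(c).

\section{Implementation and examples}\label{SEx}

\paragraph{Sampling from $Q$.} Let $n$ be finite. To sample from $P(\cdot\mid B)$, draw the first index at which a threshold is crossed; given that index, the coordinates are independent. The law with density $W/EW$ is a mixture of $n+1$ product laws, with weights proportional to $e^{-M}$ and to $Eg(z_k)\prod_{j\ne k}E\omega(z_j)$. After $O(n)$ one-dimensional integrals have been computed, a replication needs $n$ one-dimensional draws, $O(n)$ arithmetic operations and one test of membership in $K$.

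\paragraph{Learning the thresholds.} Assume A and (\ref{C}). Let $R_k$ be the right endpoint of the interval $\{s:X^{k\to s}\in K\}$, with $R_k=-\infty$ if it is empty. Finding $R_k$ is a line search. Let $\hat r_k$ be the median of its values in $O(\log(n/\delta))$ ordinary samples of $X$, and treat left endpoints in the same way. By Hoeffding's inequality, with probability at least $1-\delta$ all these medians satisfy
\[
P(R_k\ge\hat r_k)\ge1/3\qquad\text{and}\qquad P(R_k\le\hat r_k)\ge1/3,
\]
where $\hat r_k$ is held fixed.

Apply Lemma \ref{LSharp} with $q=1/12$ to a finite threshold. It gives $|R_k/r_k^+-1|\le D\zeta$ with probability at least $5/6$, and hence $|\hat r_k/r_k^+-1|\le D\zeta$. It also gives $P_k(0)\ge11/12$. Therefore $P_k(\hat r_k)\ge1/3-1/12=1/4$, while $P_k(s)\le2/3$ for $s>\hat r_k$. If $r_k^+=\infty$, then $R_k=\infty$ whenever $X\in K$, so $\hat r_k=\infty$. Thus the medians are themselves thresholds. By Lemma \ref{LTail}(i) they satisfy (\ref{C}), and Theorem \ref{TSim} applies to the sampler built from them. No other information about $K$ is used.

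\paragraph{The fluid heuristic.} When the system obeys a law of large numbers, the thresholds are explicit.

\begin{proposition}\label{PFluid}
Assume A. Suppose that $c_t>0$ and that $\sup_t|\sum_ka_{tk}X_k|/c_t\to0$ in probability. Let $\bar r_k^\pm=\inf_tc_t/a_{tk}^\pm$. Then $r_k^\pm/\bar r_k^\pm\to1$, uniformly over the finite thresholds. If in addition the active tails are regularly varying and (\ref{C}) holds, then
\begin{equation}\label{Fluid}
u\sim\sum_kP(a_{tk}X_1>c_t\text{ for some }t).
\end{equation}
In particular, in case (a) of Theorem \ref{TCrit} the law of large numbers alone implies (\ref{Fluid}).
\end{proposition}

\begin{proof}
We have $u\to0$, so thresholds exist. Let $\varepsilon_k=\sup_t|a_{tk}|/c_t$. If $X_k'$ is an independent copy of $X_k$, then $\varepsilon_k|X_k-X_k'|$ is at most the sum of two copies of $\sup_t|\sum_ja_{tj}X_j|/c_t$. Hence $\sup_k\varepsilon_k\to0$. It follows that for each $\varepsilon>0$,
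\[
\inf_kP\Big(\sup_t\Big|\sum_{j\ne k}a_{tj}X_j\Big|\Big/c_t\le\varepsilon\Big)\to1 .
\]
On the event in this display, $X^{k\to s}\in K$ for $0\le s\le(1-\varepsilon)\bar r_k^+$, and $X^{k\to s}\notin K$ for $s>(1+\varepsilon)\bar r_k^+$. So $|r_k^+/\bar r_k^+-1|\le\varepsilon$ eventually, and likewise for lower thresholds. By regular variation, $h$ is then asymptotic to the right side of (\ref{Fluid}). Apply Theorem \ref{TBox}.
\end{proof}

\paragraph{Ruin with long memory.} It remains to check these hypotheses for linear processes.

\medskip
\begin{proof}[Proof of Theorem \ref{TLin}]
Since $E|X_1|^\kappa<\infty$ and $EX_1=0$, the series defining $\xi_i$ converges almost surely and in $L^\kappa$. The sequence $(\xi_i)$ is stationary and ergodic with mean zero. With $c_t=b+\mu t$, the ergodic theorem gives the law of large numbers required in Proposition \ref{PFluid}. We must verify (\ref{C}).

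Let $\varepsilon_k=\sup_t|a_{tk}|/(b+\mu t)$, so that $\rho_k\varepsilon_k\to1$ uniformly. By H\"older's inequality $|a_{tk}|\le Ct^{1-1/\kappa}$, which gives $\sup_k\varepsilon_k\le Cb^{-1/\kappa}$. Also
\[
\mu\varepsilon_k\le\sup_t\frac1t\sum_{i=1}^t|\gamma_{i-k}| .
\]
The Hardy--Littlewood maximal operator is bounded on $\ell^\kappa$, so $\sum_k\varepsilon_k^\kappa\le C$. Choose $\kappa'\in(\kappa,\min(\alpha,2))$. Then
\[
V\le E|X_1|^{\kappa'}\sum_k\rho_k^{-\kappa'}\le Cb^{-(\kappa'-\kappa)/\kappa}.
\]
Some $a_{1k}$ is nonzero, so some threshold is $O(b)$, and $L=O(\log b)$. Hence (\ref{C}) holds, and (\ref{Fluid}) is the stated formula.
\end{proof}

\appendix

\section{Technical proofs in Section \ref{SPre}}\label{SApp}

\begin{proof}[Proof of Lemma \ref{LExist}]
The set $\{s:X^{k\to s}\in K\}$ is closed, so $P_k$ is upper semicontinuous. Since $EP_k(X_k)=1-u$, the closed set $\{P_k\ge1/2\}$ is nonempty when $u<1/2$. If some $a_{tk}>0$, this set is bounded above, and we let $r$ be its maximum. Then $u\ge P(X_1>r)/2$, so $r>0$ once $u<P(X_1>0)/2$. Thus $r$ is an upper threshold. Lower thresholds are obtained in the same way.

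For any choice of thresholds put $h_k=P(Z_k>1)$. By Definition \ref{DThr}, the covariance of $I(A)$ and $I(Z_k>1)$ is at least $(1/4-u)h_k\ge h_k/8$. The indicators $I(Z_k>1)$ are independent, with variances at most $h_k$. Bessel's inequality gives $\sum_kh_k/64\le\Var I(A)\le u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LTail}]
Choose $\zeta_0$ with $\sqrt V=o(\zeta_0)$ and $\zeta_0=o(\zeta)$. Since $V\to0$, we have $\inf_k\rho_k\to\infty$, and then $\rho_k^2V\ge E\min(1,X_1^2)>0$. Hence $\zeta_0\inf_k\rho_k\to\infty$.

Let $\tilde H$ be $H$ with each active tail replaced by $\exp(-\Lambda_\pm(x^\beta))$. Then $\tilde H/H\to1$ uniformly on $[\zeta_0,\infty)$. A sum of log-convex functions is log-convex, so $f(y)=\log\tilde H(y^{1/\beta})$ is convex for $y\ge y_0=\zeta_0^\beta$. We have $f(1)=-L+o(1)$. Eventually $f(y_0)\le0$, because $H(\zeta_0)\le V/\zeta_0^2$. Consider the line through $(y_0,0)$ and $(1,f(1))$, whose slope is $-L'$ with $L'\sim L$. The graph of $f$ lies below this line on $[y_0,1]$ and above it on $[1,\infty)$. Therefore, uniformly in $s$,
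\begin{align}
H(s)&\le(1+o(1))\,h\,e^{L'(1-s^\beta)},&&\zeta\le s\le1,\label{H1}\\
H(s)&\ge(1-o(1))\,h\,e^{L'(1-s^\beta)},&&s\ge1,\label{H2}\\
H(s)&\le2e^{-L''s^\beta},&&\zeta\le s\le1,\label{H3}
\end{align}
where $L''=L'(1-(\zeta_0/\zeta)^\beta)\sim L$.

Part (i) follows from (\ref{H1}), (\ref{H2}) and the monotonicity of $H$. For (ii), integration by parts and (\ref{H1}) give
\[
\sum_kEg(z_k)=g(\zeta)H(\zeta)+\int_\zeta^1H\,dg\le2h\Big(1+\frac M{M-L'}\Big)=O(h).
\]

For (iii), fix $a>1$ with $a\sqrt\theta<1$, and note that $a\theta M=a\sqrt\theta L$. By (\ref{H3}),
\[
\sum_kE[\omega(z_k)^a;z_k>0]=\omega(\zeta)^aH(\zeta)+\int_\zeta^1H\,d(\omega^a)\le2+\frac{2a\theta M}{L''-a\theta M}=O(1).
\]
Since $\omega(0)=1$ and $E|J|\to0$, we also have $\sum_kE[\omega(z_k)^a;k\in J]=O(1)$. By H\"older's inequality, the sum in (iii) is $O((E|J|)^{1-1/a})$, which tends to zero.

For (iv), the bound $EW=O(h)$ follows from (ii), (iii) and independence. If $S=0$, then $W=e^{-M}=W_0$. Otherwise let $z_k$ be the largest term of $S$. For $x\ge z\ge0$, concavity gives $(x+z)^\beta-x^\beta\le\theta z^\beta$. Adding the other terms one at a time, we get $S^\beta\le z_k^\beta+\theta\sum_{j\ne k}z_j^\beta$. Hence
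\[
W\ge g(z_k)\prod_{j\ne k}\omega(z_j)\ge e^{-M(1-S^\beta)}\ge W_0 ,
\]
because $S^\beta\ge\min(S,1)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AK} S. Asmussen and C. Kl\"uppelberg. Large deviations results for subexponential tails, with applications to insurance risk. \emph{Stochastic Process. Appl.} 64 (1996).

\bibitem{AKr} S. Asmussen and D. Kroese. Improved algorithms for rare event simulation with heavy tails. \emph{Adv. Appl. Probab.} 38 (2006).

\bibitem{BF} F. Baccelli and S. Foss. Moments and tails in monotone-separable stochastic networks. \emph{Ann. Appl. Probab.} 14 (2004).

\bibitem{BM} Ph. Barbe and W. McCormick. Veraverbeke's theorem at large: on the maximum of some processes with negative drift and heavy tail innovations. \emph{Extremes} 14 (2011).

\bibitem{BGT} N. Bingham, C. Goldie and J. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

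\bibitem{BG} J. Blanchet and P. Glynn. Efficient rare-event simulation for the maximum of heavy-tailed random walks. \emph{Ann. Appl. Probab.} 18 (2008).

\bibitem{BL} J. Blanchet and J. Liu. Efficient simulation and conditional functional limit theorems for ruinous heavy-tailed random walks. \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{BL14} J. Blanchet and J. Liu. Total variation approximations and conditional limit theorems for multivariate regularly varying random walks conditioned on ruin. \emph{Bernoulli} 20 (2014).

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CBRZ} B. Chen, J. Blanchet, C.-H. Rhee and B. Zwart. Efficient rare-event simulation for multiple jump events in regularly varying random walks and compound Poisson processes. \emph{Math. Oper. Res.} 44 (2019).

\bibitem{dA} A. de Acosta. Asymptotic behavior of stable measures. \emph{Ann. Probab.} 5 (1977).

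\bibitem{DDS} D. Denisov, A. Dieker and V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36 (2008).

\bibitem{DLW} P. Dupuis, K. Leder and H. Wang. Importance sampling for sums of random variables with regularly varying tails. \emph{ACM Trans. Model. Comput. Simul.} 17 (2007).

\bibitem{EL} U. Einmahl and D. Li. Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.} 360 (2008).

\bibitem{FPZ} S. Foss, Z. Palmowski and S. Zachary. The probability of exceeding a high boundary on a random time interval for a heavy-tailed random walk. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{GM} M. Gromov and V. Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105 (1983).

\bibitem{HLMS} H. Hult, F. Lindskog, T. Mikosch and G. Samorodnitsky. Functional large deviations for multivariate regularly varying random walks. \emph{Ann. Appl. Probab.} 15 (2005).

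\bibitem{HS} H. Hult and G. Samorodnitsky. Large deviations for point processes based on stationary sequences with heavy tails. \emph{J. Appl. Probab.} 47 (2010).

\bibitem{JS} S. Juneja and P. Shahabuddin. Simulating heavy tailed processes using delayed hazard rate twisting. \emph{ACM Trans. Model. Comput. Simul.} 12 (2002).

\bibitem{MS} T. Mikosch and G. Samorodnitsky. The supremum of a negative drift random walk with dependent heavy-tailed steps. \emph{Ann. Appl. Probab.} 10 (2000).

\bibitem{MS2} T. Mikosch and G. Samorodnitsky. Ruin probability with claims modeled by a stationary ergodic stable process. \emph{Ann. Probab.} 28 (2000).

\bibitem{MJB} K. Murthy, S. Juneja and J. Blanchet. State-independent importance sampling for random walks with regularly varying increments. \emph{Stoch. Syst.} 4 (2014).

\bibitem{NN} Yu. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

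\bibitem{RS} J. Rosi\'nski and G. Samorodnitsky. Distributions of subadditive functionals of sample paths of infinitely divisible processes. \emph{Ann. Probab.} 21 (1993).

\bibitem{SB} J. Sadowsky and J. Bucklew. On large deviations theory and asymptotically efficient Monte Carlo estimation. \emph{IEEE Trans. Inform. Theory} 36 (1990).

\bibitem{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995).

\end{thebibliography}

\end{document}
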